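\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large \bf Exact boundary dynamics of the deformed\\[2mm]
Almheiri-Polchinski model with conformal matter}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive the boundary dynamics of the Yang-Baxter deformed Almheiri-Polchinski model coupled to arbitrary conformal matter, exactly in the deformation parameter $\eta$. The screen lies on the naked singularity, and the counter term does not depend on the state. The bulk equations are then equivalent to two ordinary differential equations. The Euclidean boundary action is $SL(2)$ invariant and equals the finite cut-off Jackiw-Teitelboim action averaged over cut-offs between $0$ and $\eta$. The deformed black hole is its only critical point and its global minimum. The boundary computation of the Bekenstein-Hawking entropy, known for static black holes, is extended to time-dependent ones with both ingoing and outgoing radiation. We also solve the semiclassical evaporation in closed form and obtain the four-point function at first order in the Newton constant. The Lyapunov exponent is maximal for every $\eta$.
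\end{abstract}

\tableofcontents

\section{Introduction}

Few models of holography allow the back-reaction of matter to be followed exactly. The Jackiw-Teitelboim (JT) gravity \cite{JT}, in the form studied by Almheiri and Polchinski (AP) \cite{AP}, is one of them. Its gravitational dynamics reduces to a time reparametrization with a Schwarzian action \cite{Jensen,MSY,EMV}. Black hole formation, evaporation and chaos can all be computed from this one degree of freedom.

\medskip

Kyono, Okumura and Yoshida deformed the AP model by the Yang-Baxter technique \cite{KOY}. The dilaton potential becomes a hyperbolic sine, and a naked singularity replaces the AdS boundary. They put the screen on the singularity, following \cite{Kameyama}, and reproduced the entropy of the static black hole up to a constant. Their counter term depends on the temperature, so it does not apply to a state that changes in time. They left open the coupling to matter and the form of the deformed Schwarzian theory.

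\medskip

Much has been learned since then. The field equations reduce to two Liouville equations, also with conformal matter \cite{KOY2,FZ}. A shock wave and static quantum-corrected black holes were constructed in \cite{KOY2,OY}, again with temperature-dependent counter terms. A state-independent counter term follows from the general prescription of \cite{GM}. The model has been identified with Liouville gravity, whose disk partition function and boundary two-point function are known exactly \cite{MT}. Its boundary has been described by the $q$-Schwarzian \cite{BMY} and, at finite cut-off, by a particle on the quantum disk \cite{GPRST,Papalini}. These last descriptions are built on the finite-dimensional phase space of pure gravity, and matter enters them through bilocal insertions. To our knowledge, the boundary dynamics driven by a propagating matter field has not been obtained.

\medskip

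In this paper we obtain it for arbitrary conformal matter and to all orders in the deformation parameter $\eta$. Let $u$ be the boundary time, $E$ the boundary energy, and $C=1/(16\pi G)$. We show that the bulk equations are equivalent to
\[
E'=T_{--}-T_{++}\,,\qquad
-C\{t,u\}=E+\frac{\eta^2E^2}{2C}+\eta\,(T_{++}+T_{--})
\]
for a reparametrization $t(u)$. Up to a constant, the Euclidean action of this mode is
\[
\frac1\eta\int_0^\eta\dd\epsilon\; I^{\rm JT}_\epsilon\,,
\]
where $I^{\rm JT}_\epsilon$ is the JT action at cut-off $\epsilon$. These formulas give two extensions of the entropy computation of \cite{KOY}. One is a sharp lower bound on the action of every boundary configuration. The other is a boundary formula for the entropy of a time-dependent horizon. They also give the evaporating solution and the out-of-time-order correlator in closed form.

\medskip

Section 2 recalls the deformed model. In section 3 we derive the boundary equations, reconstruct the bulk from them and solve them for evaporation. Section 4 constructs the Euclidean action. The entropy is treated in section 5 and the four-point function in section 6. Section 7 contains our conclusions.

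\section{A brief review of the deformed AP model}

In this section we fix the notation and collect the known results that we need.

\subsection{The action and the black hole}

We write the dilaton as $\Phi^2=1+\phi$ and take $\eta>0$. The action is
\begin{equation}
S=C\!\int\!\dd^2x\sqrt{-g}\left[\Phi^2R+\frac{\sinh 2\eta\phi}{\eta}\right]
+2C\!\int\!\dd u\sqrt{-\gamma}\left[\Phi^2K-\frac{\sinh\eta\phi}{\eta}\right]+S_{\rm matter}\,.
\label{action}
\end{equation}
The last boundary term is the counter term of \cite{GM} for this potential. In \cite{KOY} the potential carries an extra factor $1-\eta^2\mu$, where $\mu$ labels the black hole. As in \cite{KOY2}, we absorb this factor into the metric, so that all black holes solve the same theory. The black hole of \cite{KOY} then reads
\begin{equation}
\dd s^2=-4F\dd u^2+\frac{\dd r^2}{F}\,,\qquad
F=\frac{\cosh2\eta r-\cosh\alpha}{2\eta^2}\,,\qquad \phi=r\,,
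\label{BH}
\end{equation}
with $\tanh(\alpha/2)=\eta\sqrt\mu$. The singularity is at $r=\infty$. The temperature and the Bekenstein-Hawking entropy are
\begin{equation}
T_{\rm H}=\frac{\sinh\alpha}{2\pi\eta}\,,\qquad
S_{\rm BH}=\frac1{4G}+\frac{2\pi C\alpha}{\eta}
=\frac1{4G}+\frac{{\rm arctanh}(\eta\sqrt\mu)}{4G\eta}\,.
\label{SBH}
\end{equation}

\subsection{Two Liouville equations}

Introduce two metrics
\begin{equation}
g_1=\e^{2\eta\phi}g=-\frac{4\,\dd x^+\dd x^-}{D^2}\,,\qquad
g_2=\e^{-2\eta\phi}g=-\frac{4\,\dd x^+\dd x^-}{N^2}\,.
\end{equation}
The original fields are then
\begin{equation}
\dd s^2=-\frac{4\,\dd x^+\dd x^-}{ND}\,,\qquad \e^{2\eta\phi}=\frac ND\,.
\label{fields}
\end{equation}
Conformal matter has $T_{+-}=0$ and chiral components $T_{\pm\pm}(x^\pm)$. The equations of motion, given in section 3.1 of \cite{KOY2}, become
\begin{align}
&Y\partial_+\partial_-Y-\partial_+Y\partial_-Y=1\qquad (Y=D,\,N)\,,\label{Liou}\\
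&\frac{\partial_\pm^2D}{D}-\frac{\partial_\pm^2N}{N}=\frac\eta C\,T_{\pm\pm}\,.\label{constr}
\end{align}
Equation (\ref{Liou}) is the Liouville equation for $2/Y$. It says that $g_1$ and $g_2$ both have $R=-2$. Differentiating it shows that $\partial_\pm^2Y/Y$ depends only on $x^\pm$.

\section{Boundary dynamics with conformal matter}

In this section we reduce (\ref{Liou}) and (\ref{constr}) to equations on the screen, and show that no information is lost in the reduction.

\subsection{The screen and its energy}

At the singularity of (\ref{BH}), $g_1$ reaches its conformal boundary while $g_2$ stays smooth. We adopt this as the boundary condition in general. A \emph{screen} is a timelike curve up to which $D$ and $N$ are smooth, and on which $D=0$ and $N>0$.

The boundary time $u$ is defined so that the proper time of $g_2$ along the screen is $\dd u/\eta$. This agrees with (\ref{BH}). We label each null ray by the time at which it meets the screen. The screen is then $x^+=x^-=u$, the bulk is $x^+>x^-$, and
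\begin{equation}
D(u,u)=0\,,\qquad N(u,u)=2\eta\,.
\label{bc}
\end{equation}
In these coordinates $T_{--}(u)$ is the ingoing flux at the screen and $T_{++}(u)$ is the outgoing flux.

\medskip

To define the energy, regulate the screen by the curve $\phi=\phi_b$. On it the proper times of $g_2$ and $g_1$ are
\begin{equation}
\dd s_2=\frac{\dd u}{\eta}\,,\qquad \dd s_1=\frac{\dd u}{\epsilon}\,,\qquad \epsilon\equiv\eta\,\e^{-2\eta\phi_b}\,.
\label{wall}
\end{equation}
The Brown-York energy of (\ref{action}) is $E\,\dd u=2C(\eta^{-1}\sinh\eta\phi-n\cdot\nabla\phi)\,\dd s$, where $n$ is the outward normal. The geodesic curvatures in the two metrics obey $k_{1,2}\,\dd s_{1,2}=(K\pm\eta\,n\cdot\nabla\phi)\,\dd s$. Hence
\begin{equation}
E\,\dd u=\frac C\eta\Big[(k_2-1)\,\dd s_2-(k_1-1)\,\dd s_1\Big]\,.
\label{BY}
\end{equation}
As $\epsilon\to0$ the curve approaches the conformal boundary of $g_1$ smoothly, so $k_1-1=O(\epsilon^2)$ and the second term vanishes. Writing $k(u)$ for the curvature of the screen in $g_2$, we find
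\begin{equation}
E(u)=\frac{C}{\eta^2}\,\big(k(u)-1\big)
\label{energy}
\end{equation}
for every state, static or not. Adding a function of $\phi$ to the counter term either makes $E$ diverge or shifts it by a constant. For (\ref{BH}) one has $k=\cosh\alpha$, which is the energy of \cite{MT,BMY} with its zero at $T_{\rm H}=0$.

\subsection{The deformed Schwarzian equation}

The general solution for $D$ is $(X^+-X^-)/\sqrt{\partial_+X^+\partial_-X^-}$ with chiral functions $X^\pm$. It vanishes on the screen only if these are the same function, $X^\pm=t(x^\pm)$. Thus $t(u)$ is the Poincar\'e time of $g_1$, and
\begin{equation}
\frac{\partial_\pm^2D}{D}=q(x^\pm)\,,\qquad q\equiv-\frac12\{t,u\}\,,\qquad
\{t,u\}\equiv\frac{t'''}{t'}-\frac32\frac{t''^2}{t'^2}\,.
\label{qD}
\end{equation}

For $N$ we work on the screen. There $k=\frac12(\partial_+-\partial_-)N$, while (\ref{bc}) gives $(\partial_++\partial_-)N=0$. Therefore
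\begin{equation}
\partial_\pm N=\pm k\,,\qquad \partial_+\partial_-N=\frac{1-k^2}{2\eta}\,,
\end{equation}
where the second relation is (\ref{Liou}). Differentiating the first relation along the screen gives $\partial_\pm^2N+\partial_+\partial_-N=\pm k'$. Since $\partial_\pm^2N/N$ is chiral, it is now known in the bulk too:
\begin{equation}
\frac{\partial_\pm^2N}{N}=q_\pm(x^\pm)\,,\qquad
q_\pm\equiv\frac{k^2-1}{4\eta^2}\pm\frac{k'}{2\eta}\,.
\label{qN}
\end{equation}
The constraints (\ref{constr}) become
\begin{equation}
q-q_\pm=\frac\eta C\,T_{\pm\pm}\,.
\label{qq}
\end{equation}
Their difference and their sum, combined with (\ref{energy}), are
\begin{align}
E'&=T_{--}-T_{++}\,,\label{eq1}\\
-C\{t,u\}&=E+\frac{\eta^2E^2}{2C}+\eta\,(T_{++}+T_{--})\,.\label{eq2}
\end{align}
At $\eta=0$ these are the equations of \cite{MSY,EMV}. The deformation adds exactly two terms. The last one is the matter energy density at the screen, and it vanishes in vacuum.

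\medskip

A wall at finite $\phi_b$ is treated in the same way. Now $D(u,u)=2\epsilon$, so (\ref{qN}) also holds for $D$, with $(k,\eta)$ replaced by $(k_1,\epsilon)$. The energy (\ref{BY}) still obeys (\ref{eq1}), and (\ref{eq2}) is replaced by
\begin{equation}
\frac{k_1^2-1}{2\epsilon^2}-\frac{k_2^2-1}{2\eta^2}=\frac\eta C\,(T_{++}+T_{--})\,.
\end{equation}

\subsection{Reconstructing the bulk}

Conversely, let $E$ and $T_{\pm\pm}$ be any smooth functions obeying (\ref{eq1}). Define $k$ by (\ref{energy}) and $q$ by (\ref{eq2}), so that (\ref{qq}) holds.

Take two solutions of $\psi''=q\psi$ with $\psi_1'\psi_2-\psi_1\psi_2'=1$, and put
\begin{equation}
D=\psi_1(x^+)\psi_2(x^-)-\psi_2(x^+)\psi_1(x^-)\,,\qquad t=\psi_1/\psi_2\,.
\label{Dsol}
\end{equation}
The left-hand side of (\ref{Liou}) is the product of two Wronskians, so it equals $1$. Equation (\ref{qD}) is immediate.

Next define a matrix $U(x^+,x^-)$ by
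\begin{equation}
2\eta\,\partial_+U={\cal A}(x^+)\,U\,,\qquad U(u,u)={\bf 1}\,,\qquad
{\cal A}=\begin{pmatrix}k&-1\\1&-k\end{pmatrix}.
\end{equation}
Then $\det U=1$ and $2\eta\,\partial_-U=-U{\cal A}(x^-)$. We put
\begin{equation}
N=2\eta\,U_{11}\,.
\label{Nsol}
\end{equation}
With $k_\pm\equiv k(x^\pm)$, its derivatives are
\begin{align}
&\partial_+N=k_+U_{11}-U_{21}\,,\qquad \partial_-N=-k_-U_{11}-U_{12}\,,\nonumber\\
&2\eta\,\partial_+\partial_-N=-k_+(k_-U_{11}+U_{12})+k_-U_{21}+U_{22}\,.
\end{align}
It follows that $N\partial_+\partial_-N-\partial_+N\partial_-N=\det U=1$. Equation (\ref{qN}) follows from ${\cal A}^2=(k^2-1){\bf 1}$ and ${\cal A}'={\rm diag}(k',-k')$.

Thus (\ref{Dsol}) and (\ref{Nsol}) solve all the field equations wherever $N$ and $D$ are positive. The solution is unique, because (\ref{qD}) and (\ref{qN}) are linear equations in $x^+$ with data fixed on the screen: $D=0$, $\partial_+D=1$, $N=2\eta$ and $\partial_+N=k$.

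For constant $k=\cosh\alpha$ and no flux, one recovers (\ref{BH}) in the form
\begin{equation}
D=\frac{\sinh\lambda(x^+-x^-)}{\lambda}\,,\qquad
N=\frac{\sinh[\lambda(x^+-x^-)+\alpha]}{\lambda}\,,\qquad \lambda\equiv\pi T_{\rm H}\,.
\label{static}
\end{equation}

\subsubsection*{No further singularity is visible}

Suppose that $E\geq0$ and $T_{\pm\pm}\geq0$. Then $q\geq0$, so $\partial_+D\geq1$ and $D\geq x^+-x^-$. The combinations $y_\pm=U_{11}\pm U_{21}$ equal $1$ on the screen and obey
\begin{equation}
2\eta\,\partial_+y_\pm=(k\pm1)\,y_\mp\,.
\end{equation}
Since $k\geq1$, both are non-decreasing in $x^+$. Hence $N=\eta(y_++y_-)$ is non-decreasing and at least $2\eta$.

The fields (\ref{fields}) are therefore smooth in the whole region $x^+>x^-$. However strong the fluxes are, no second singularity forms in the region that can both send signals to the screen and receive them.

\subsection{An evaporating black hole}

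Let the matter be a quantum conformal field theory of central charge $c$. As in \cite{KOY2,OY}, we quantize it in the metric $g_1$. We renormalize the cosmological constant so that the trace anomaly is $\frac{c}{24\pi}(R[g_1]+2)$. The anomaly then only multiplies the Liouville equation of $g_1$ by $1+\frac43Gc\eta$. Equations (\ref{Liou}) and (\ref{constr}) keep their form, with
\begin{equation}
T_{\pm\pm}=\langle\,:\!T_{\pm\pm}\!:\,\rangle+\frac{c}{24\pi}\{t,x^\pm\}\,,
\end{equation}
where normal ordering refers to $x^\pm$. So (\ref{eq1}) and (\ref{eq2}) hold semiclassically as well.

We couple the screen to a bath at temperature $T_b$, following the treatment of the undeformed model in \cite{EMV,AEMM}. The outgoing modes are in the Poincar\'e vacuum of $g_1$ and the ingoing modes are thermal:
\begin{equation}
T_{++}=0\,,\qquad T_{--}=\frac{\pi c}{12}T_b^2+\frac{c}{24\pi}\{t,u\}\,.
\end{equation}
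Define
\begin{equation}
j\equiv\frac{3}{2Gc\eta}\,,\qquad k_b\equiv\sqrt{1+(2\pi\eta T_b)^2}\,.
\end{equation}
Equations (\ref{eq1}) and (\ref{eq2}) are linear in $k'$ and $q$, and their solution is
\begin{equation}
k'=-\frac{k^2-k_b^2}{2\eta(j+1)}\,,\qquad
q=\frac{j\,(k^2-1)+k_b^2-1}{4\eta^2(j+1)}\,.
\end{equation}
For a black hole hotter than the bath, the first equation gives
\begin{equation}
k=k_b\coth\frac{k_b(u+u_0)}{2\eta(j+1)}\,,\qquad u_0>0\,.
\end{equation}
In terms of $x=k/k_b$, the equation $\psi''=q\psi$ becomes
\begin{equation}
\frac{\dd}{\dd x}\left[(x^2-1)\frac{\dd\psi}{\dd x}\right]
=\left[j(j+1)+\frac{m^2}{x^2-1}\right]\psi\,,\qquad m^2=(j+1)^2(1-k_b^{-2})\,.
\end{equation}
This is the associated Legendre equation, and $t$ is the ratio of two of its solutions. At $T_b=0$ we obtain, up to a M\"obius transformation of $t$,
\begin{equation}
t=\frac{Q_j(k)}{P_j(k)}\,,\qquad
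E=\frac{2C/\eta^2}{\e^{(u+u_0)/u_{\rm ev}}-1}\,,\qquad u_{\rm ev}\equiv\eta+\frac{3}{2Gc}\,.
\label{evap}
\end{equation}
The limit $\eta\to0$ at fixed $E(0)$ gives the exponential decay of \cite{EMV}.

For $\eta>0$ there is a new effect. Since $u_0>0$, the energy falls to a given value $E$ within the time $u_{\rm ev}\log(1+2C/\eta^2E)$, \emph{whatever the initial mass}. In the undeformed model this time grows without bound with the initial mass.

\section{The deformed Schwarzian action}

In this section we derive the Euclidean action of the reparametrization mode on the disk, first at finite cut-off and then on the screen.

\subsection{Reduction to the boundary}

Every metric on the disk can be written as $g=\e^{2\omega}|\dd z|^2$ with $z=\rho\,\e^{i\theta}$ and $\rho\leq1$. The boundary time $u\sim u+\beta$ then defines a diffeomorphism $\theta(u)$ of the circle, up to $PSL(2,\mathbb R)$. Correlators of conformal matter depend on the geometry only through $\theta(u)$. An equivalent variable, the boundary value of the conformal factor, was used for finite cut-off JT and Liouville gravity in \cite{CF}.

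Put $\omega_{1,2}=\omega\pm\eta\phi$. We use $\sqrt gR=-2\nabla^2\omega$ and $\sqrt\gamma K=1+\partial_\rho\omega$, and integrate by parts. The gravitational part of (\ref{action}) becomes
\begin{align}
I&=-\frac1{4G}+\frac C\eta\big(L[\omega_2]-L[\omega_1]\big)\,,\\
L[\sigma]&\equiv\frac12\int\!\dd^2z\,\big(|\nabla\sigma|^2+\e^{2\sigma}\big)+\oint\!\dd\theta\,(\sigma-\e^\sigma)\,,
\end{align}
where $\dd^2z=\rho\,\dd\rho\,\dd\theta$. For given $\theta(u)$, the conditions (\ref{wall}) fix the boundary values of both fields. Let $\sigma_\epsilon$ solve
\begin{equation}
\nabla^2\sigma_\epsilon=\e^{2\sigma_\epsilon}\,,\qquad
\e^{\sigma_\epsilon}\dd\theta\big|_{\rho=1}=\frac{\dd u}{\epsilon}\,.
\label{Dir}
\end{equation}
This solution exists and is unique, because $L$ is strictly convex and coercive at fixed boundary values. It depends smoothly on the data, because the linearized operator $\nabla^2-2\e^{2\sigma}$ is invertible. The bulk saddle at fixed $\theta(u)$ is thus $\omega_1=\sigma_\epsilon$, $\omega_2=\sigma_\eta$.

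Let $k_\epsilon=\e^{-\sigma_\epsilon}(1+\partial_\rho\sigma_\epsilon)$ be the curvature of the boundary. A change of the boundary data changes $L$ by
\begin{equation}
\delta L=\oint\!\dd\theta\,(1+\partial_\rho\sigma_\epsilon-\e^{\sigma_\epsilon})\,\delta\sigma_\epsilon
=\oint\!\dd\theta\,(k_\epsilon-1)\,\delta\e^{\sigma_\epsilon}\,.
\label{dL}
\end{equation}
If only $\epsilon$ is varied, this gives
\begin{equation}
C\frac{\dd}{\dd\epsilon}L[\sigma_\epsilon]=-\frac{C}{\epsilon^2}\oint\!\dd u\,(k_\epsilon-1)\equiv I^{\rm JT}_\epsilon[\theta]\,.
\label{IJT}
\end{equation}
The right-hand side is the action of JT gravity on the hyperbolic disk (\ref{Dir}), with boundary length $\beta/\epsilon$ and boundary dilaton $1/(2\epsilon)$. Integrating from $\epsilon$ to $\eta$, we obtain
\begin{equation}
I[\theta]=-\frac1{4G}+\frac1\eta\int_\epsilon^\eta\!\dd\epsilon'\,I^{\rm JT}_{\epsilon'}[\theta]\,.
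\label{Ifinite}
\end{equation}

\subsection{Removing the cut-off}

To take the limit $\epsilon\to0$ we need the expansion
\begin{equation}
k_\epsilon=1+\epsilon^2\{\tan\tfrac\theta2,u\}+O(\epsilon^3)\,.
\label{kexp}
\end{equation}
It is well known when $\theta$ is the polar angle of a curve in the Poincar\'e disk \cite{MSY}. Our $\theta$ is defined by uniformization instead, so (\ref{kexp}) has to be shown.

Let $h$ be holomorphic and smooth up to the boundary, with ${\rm Re}\,h>0$. For small $\epsilon$, the map $f=z\,\e^{-\epsilon h(z)}$ immerses the closed disk in the Poincar\'e disk. The pulled-back metric $\e^{\tilde\sigma}=2|f'|/(1-|f|^2)$ solves the Liouville equation, with boundary value
\begin{equation}
\e^{\tilde\sigma}\big|_{\rho=1}=\frac{|1-\epsilon zh'|}{\sinh(\epsilon\,{\rm Re}\,h)}\,.
\end{equation}
Take $h=\sum_{l=0}^3\epsilon^lh_l$ with ${\rm Re}\,h_0=\dd\theta/\dd u$ on the boundary. At order $\epsilon^l$, the boundary condition in (\ref{Dir}) fixes ${\rm Re}\,h_l$ in terms of the lower orders. Hence we can make $w\equiv\sigma_\epsilon-\tilde\sigma$ of order $\epsilon^4$ on the boundary, together with all its tangential derivatives.

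The image of the boundary has polar angle $\theta+O(\epsilon)$ and arc length $(1+O(\epsilon^4))\,\dd u/\epsilon$. By \cite{MSY}, its curvature is the right-hand side of (\ref{kexp}).

It remains to estimate $w$. Both $\sigma_\epsilon$ and $\tilde\sigma$ are subharmonic, so $\e^{2\sigma_\epsilon}$ and $\e^{2\tilde\sigma}$ are $O(\epsilon^{-2})$ on the disk. Thus $\nabla^2w=Mw$ with $0<M=O(\epsilon^{-2})$. The maximum principle gives $w=O(\epsilon^4)$ everywhere, and so $\nabla^2w=O(\epsilon^2)$. After the harmonic extension of its boundary value is subtracted, $w$ is bounded by $O(\epsilon^2)(1-\rho^2)$. Therefore $\partial_\rho w=O(\epsilon^2)$ on the boundary, and the two curvatures differ by $O(\epsilon^3)$. This proves (\ref{kexp}), uniformly along any smooth compact path of diffeomorphisms.

\medskip

In summary, the integrand of (\ref{Ifinite}) is continuous at $\epsilon'=0$, and the action on the screen is
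\begin{equation}
I[\theta]=-\frac1{4G}+\frac1\eta\int_0^\eta\!\dd\epsilon\;I^{\rm JT}_\epsilon[\theta]\,.
\label{main}
\end{equation}
The Yang-Baxter deformation averages the JT action uniformly over its cut-off. By (\ref{kexp}), the second term tends to $-C\oint\dd u\,\{\tan\frac\theta2,u\}$ as $\eta\to0$. A M\"obius transformation of $\theta$ leaves each $k_\epsilon(u)$ unchanged. So (\ref{main}) is $PSL(2,\mathbb R)$ invariant for every $\eta$, although the deformed metric is not.

Equations (\ref{dL}) and (\ref{kexp}) also show that the variation of $L[\sigma_\epsilon]$ with $\theta$ is $O(\epsilon)$. Its limit is therefore independent of $\theta$, which gives a second form of the action:
\begin{equation}
I[\theta]=\frac C\eta\,L[\sigma_\eta]+{\rm const}\,.
\label{IL}
\end{equation}

\section{Black hole entropy from the boundary}

We now extend the entropy computation of \cite{KOY}, first to arbitrary Euclidean configurations and then to time-dependent solutions.

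\subsection{The black hole minimizes the action}

We use Bol's isoperimetric inequality \cite{Bol}. A smooth disk with $R=-2$, area $A$ and perimeter $\ell$ satisfies $\ell^2\geq4\pi A+A^2$, with equality only for a geodesic disk. It was applied to the stability of finite cut-off JT gravity in \cite{CF}.

For (\ref{Dir}) we have $\ell=\beta/\epsilon$, and the Gauss-Bonnet theorem gives $\oint k_\epsilon\,\dd u=\epsilon(2\pi+A)$. Hence
\begin{equation}
I^{\rm JT}_\epsilon[\theta]\geq-\frac C{\epsilon^2}\left(\sqrt{\beta^2+4\pi^2\epsilon^2}-\beta\right).
\end{equation}
Insert this in (\ref{main}), and put $x=2\pi\epsilon/\beta$ and $\sinh\alpha=2\pi\eta/\beta$. The integral is
\begin{equation}
\int_0^{\sinh\alpha}\!\dd x\,\frac{\sqrt{1+x^2}-1}{x^2}=\alpha-\tanh\frac\alpha2\,.
\end{equation}
The black hole with $T_{\rm H}=1/\beta$ has $\beta E=(2\pi C/\eta)\tanh(\alpha/2)$ by (\ref{energy}). We conclude that every smooth $\theta(u)$ obeys
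\begin{equation}
I[\theta]\;\geq\;\beta E-S_{\rm BH}\,,
\label{bound}
\end{equation}
with $S_{\rm BH}$ given by (\ref{SBH}), including its constant term.

Equality requires every $\sigma_\epsilon$ to describe a geodesic disk. This happens exactly when $\theta$ is a M\"obius transform of $2\pi u/\beta$, which is the black hole. The value at equality agrees with the general thermodynamics of \cite{GM}. The same proof applied to (\ref{Ifinite}) shows that the black hole is also the minimum at any finite cut-off.

The action (\ref{main}) has no other critical point. By (\ref{dL}) and (\ref{IL}), a critical point at fixed $\beta$ has constant $k_\eta$. Write $\e^{\sigma_\eta}=2|f'|/(1-|f|^2)$ with $f$ holomorphic. Then $f$ maps the boundary onto a closed curve of constant curvature. This is a circle, which we may take to be $|f|=a$. So $f/a$ is a finite Blaschke product. A Blaschke product of degree $d$ has $d-1$ critical points in the disk, while $f'$ has no zero. Hence $d=1$, and the configuration is again the black hole.

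\subsection{Entropy of a time-dependent horizon}

Consider a Lorentzian solution with $E\geq0$ and $T_{\pm\pm}\geq0$. Assume that the fluxes vanish for $u\geq u_f$ and leave a black hole with parameters $\alpha>0$ and $\lambda$, as in (\ref{static}). The future event horizon is $x^+=\infty$. We label its points by the time $u=x^-$ at which an ingoing ray leaves the screen.

For $x^+>u_f$, both $N$ and $D$ are combinations of $\e^{\pm\lambda x^+}$. They are positive and non-decreasing by section 3.3, so the limits
\begin{equation}
N_\infty(u)=\lim_{x^+\to\infty}\e^{-\lambda x^+}N(x^+,u)\,,\qquad
D_\infty(u)=\lim_{x^+\to\infty}\e^{-\lambda x^+}D(x^+,u)
\end{equation}
exist and are positive. By (\ref{qD}), (\ref{qN}) and (\ref{static}), they solve
\begin{equation}
N_\infty''=q_-N_\infty\,,\qquad D_\infty''=q\,D_\infty\,,\qquad
\e^{-\alpha}N_\infty=D_\infty=\frac{\e^{-\lambda u}}{2\lambda}\quad(u\geq u_f)\,.
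\label{Hill}
\end{equation}
These equations contain only the boundary energy and fluxes. By (\ref{fields}), the entropy $\Phi^2/4G$ of the horizon is
\begin{equation}
S_{\rm BH}(u)=\frac1{4G}+\frac{2\pi C}{\eta}\log\frac{N_\infty(u)}{D_\infty(u)}\,.
\label{Su}
\end{equation}
For a static solution this reduces to (\ref{SBH}).

The Wronskian $N_\infty'D_\infty-N_\infty D_\infty'$ vanishes for $u\geq u_f$. By (\ref{qq}), its derivative is $-(\eta/C)\,T_{--}N_\infty D_\infty$. Therefore
\begin{equation}
\frac{\dd S_{\rm BH}}{\dd u}=2\pi\int_u^\infty\!\dd u'\,T_{--}(u')\,
\frac{N_\infty(u')D_\infty(u')}{N_\infty(u)D_\infty(u)}\;\geq\;0\,.
\label{second}
\end{equation}
The sign is the usual area theorem, and (\ref{second}) gives the exact rate in terms of boundary data. For a weak ingoing flux, the ratio in the integrand is $\e^{-2\pi T_{\rm H}(u'-u)}$. Integrating over $u$ then gives $\delta S_{\rm BH}=\delta E/T_{\rm H}$, which is the relation that \cite{KOY} used as an input.

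\section{The four-point function and chaos}

In this section we expand the action around the black hole and compute the gravitational exchange between two pairs of boundary operators. The method is that of \cite{MSY}. A related computation for circle reductions of three-dimensional gravity with a finite boundary appears in \cite{Krishna}.

\subsection{The propagator}

Put $\vartheta=2\pi u/\beta$ and $\theta=\vartheta+\xi(\vartheta)$, with $\xi=\sum_n\xi_n\e^{in\vartheta}$. We also define
\begin{equation}
\nu\equiv\coth\alpha=\sqrt{1+\left(\frac{\beta}{2\pi\eta}\right)^2}\,.
\end{equation}
The background is $\e^{\sigma_\eta}=2a/(1-a^2\rho^2)$ with $a=\e^{-\alpha}$. On the boundary it has $1+\partial_\rho\sigma_\eta=\nu$. The regular solutions of the linearized Liouville equation are
\begin{equation}
\rho^{|n|}\left(|n|+\frac{1+a^2\rho^2}{1-a^2\rho^2}\right)\e^{in\theta}\,.
\end{equation}
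Their logarithmic radial derivative at $\rho=1$ is $\Lambda_n=|n|+(\nu^2-1)/(|n|+\nu)$.

The boundary value of $\sigma_\eta$ changes by $s=\log(\dd\vartheta/\dd\theta)=-\xi'+O(\xi^2)$. Since $\oint\e^s\dd\theta=2\pi$, we have $\oint s\,\dd\theta=-\frac12\oint s^2\dd\theta$ to second order. Integrating (\ref{dL}) then gives $\delta L=\frac12\oint s\,(\Lambda-\nu)\,s\,\dd\theta$, where $\Lambda_n-\nu=(n^2-1)/(|n|+\nu)$. Such Gaussian fluctuations of the Liouville action were studied in \cite{CF} for the partition function. From (\ref{IL}) we obtain
\begin{equation}
I^{(2)}=\frac{\pi C}{\eta}\sum_n\frac{n^2(n^2-1)}{|n|+\nu}\,|\xi_n|^2\,,\qquad
\langle\xi_n\xi_{-n}\rangle=8G\eta\,\frac{\nu+|n|}{n^2(n^2-1)}\quad(|n|\geq2)\,.
\label{prop}
\end{equation}
The modes $n=0,\pm1$ are the $PSL(2,\mathbb R)$ gauge modes. For small $\eta$, the first correction to the Schwarzian is a non-local term of the type found in \cite{KS}.

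The propagator is a sum of just two kernels, $\langle\xi(\vartheta)\xi(0)\rangle=8G\eta\,(\nu\,{\cal G}_0+{\cal G}_1)$. We sum the series by partial fractions. Up to gauge modes, the result for $|\vartheta|<2\pi$ is
\begin{equation}
{\cal G}_0=-\tfrac12(|\vartheta|-\pi)^2+(|\vartheta|-\pi)\sin|\vartheta|\,,\qquad
{\cal G}_1=(1-\cos\vartheta)\log\left(4\sin^2\tfrac\vartheta2\right).
\end{equation}

\subsection{The four-point function}

Let $V$ and $W$ be boundary primaries of dimensions $\Delta_V$ and $\Delta_W$. We take them from mutually decoupled matter sectors, with reflecting boundary conditions. At fixed $\theta(u)$, their correlator is a product of two factors of the form $[\theta_1'\theta_2'/4\sin^2(\theta_{12}/2)]^\Delta$. The relative change of such a factor is $\Delta{\cal B}_{12}$, with
\begin{equation}
{\cal B}_{12}=\xi_1'+\xi_2'-c_{12}\,(\xi_1-\xi_2)\,,\qquad c_{ij}\equiv\cot\frac{\vartheta_{ij}}2\,.
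\end{equation}
To first order in $G$, with $\eta$, $\beta$, $c$ and the dimensions held fixed,
\begin{equation}
{\cal F}\equiv\frac{\langle V_1V_2W_3W_4\rangle}{\langle V_1V_2\rangle\langle W_3W_4\rangle}-1
=\Delta_V\Delta_W\langle{\cal B}_{12}{\cal B}_{34}\rangle
=8G\eta\,\Delta_V\Delta_W\,(\nu F_0+F_1)\,.
\label{F}
\end{equation}

The kernel ${\cal G}_0$ is the Schwarzian one, so $F_0$ is the function found in \cite{MSY}. For $\vartheta_1>\vartheta_2>\vartheta_4$ and $\vartheta_1>\vartheta_3>\vartheta_4$ within one period, it is
\begin{align}
F_0={}&(\vartheta_{12}c_{12}-2)(\vartheta_{34}c_{34}-2)+2\pi\,\Theta(-\vartheta_{23})\Big[\sin\vartheta_{23}\nonumber\\
&+(c_{12}+c_{34})(1-\cos\vartheta_{23})+c_{12}c_{34}(\vartheta_{23}-\sin\vartheta_{23})\Big]\,,
\end{align}
where $\Theta$ is the step function.

To find $F_1$, use the coordinate $y=\tan(\vartheta/2)$ and the vector field $\zeta=\xi\,\dd y/\dd\vartheta$. Then
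\begin{equation}
{\cal B}_{12}=\zeta'(y_1)+\zeta'(y_2)-2\,\frac{\zeta(y_1)-\zeta(y_2)}{y_{12}}\,,
\end{equation}
which annihilates quadratic polynomials. Up to terms that are annihilated, ${\cal G}_1$ becomes $(y-y')^2\log|y-y'|$. Acting with ${\cal B}_{34}$ on $y'$ gives $p(y)\,l(y)$ plus a linear function, where
\begin{equation}
p=-\frac{2(y-y_3)(y-y_4)}{y_{34}}\,,\qquad l=\log\left|\frac{y-y_3}{y-y_4}\right|\,,\qquad p\,l'=-2\,.
\end{equation}
Since $p$ is quadratic, ${\cal B}_{12}$ turns this into $\big(p'(y_1)-2p(y_1)/y_{12}\big)\big(l(y_1)-l(y_2)\big)-4$. The two factors are $2(2-\chi)/\chi$ and $-\log|1-\chi|$, where $\chi$ is the cross ratio. Hence
\begin{equation}
F_1=2\left(1-\frac2\chi\right)\log|1-\chi|-4\,,\qquad
\chi=\frac{\sin\frac{\vartheta_{12}}2\sin\frac{\vartheta_{34}}2}{\sin\frac{\vartheta_{13}}2\sin\frac{\vartheta_{24}}2}\,.
\end{equation}
For $\chi<1$ this equals $\frac13\chi^2\,{}_2F_1(2,2;4;\chi)$. It is the stress tensor block, which the same kernel is known to produce in two-dimensional conformal field theory \cite{HRR}. Thus the exchange in the deformed model is exactly a rescaled Schwarzian exchange plus one stress tensor block.

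\subsubsection*{The out-of-time-order correlator}

Choose $\vartheta_{1,2}=\psi\pm\pi/2$ and $\vartheta_{3,4}=\pm\pi/2$ with $0<\psi<\pi$. Then
\begin{equation}
F_0=4-2\pi\sin\psi\,,\qquad F_1=4\cos\psi\;{\rm arctanh}(\cos\psi)-4\,.
\end{equation}
Continue to $\psi=\pi/2+i\tau$, where $\tau=2\pi u/\beta$ and $u$ is now real time. This gives
\begin{equation}
{\cal F}=-32G\eta\,\Delta_V\Delta_W\left[\nu\left(\frac\pi2\cosh\tau-1\right)+1+\sinh\tau\,\arctan(\sinh\tau)\right].
\label{OTOC}
\end{equation}
Since $\eta(1+\nu)=\beta\e^\alpha/2\pi$, the behavior at large $\tau$ is
\begin{equation}
{\cal F}\simeq-4G\beta\,\Delta_V\Delta_W\,\e^{\alpha}\,\e^{2\pi u/\beta}\,.
\label{late}
\end{equation}
The Lyapunov exponent saturates the bound of \cite{MSS} for all $\eta$. At fixed $G$ and $\beta$, the deformation brings scrambling forward by the time $\beta\alpha/2\pi$.

\subsubsection*{A check with the boundary equations}

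The factor $\e^\alpha$ can be derived independently from section 3. Send in a weak pulse $T_{--}=\delta E\,\delta(u)$, and write $t=\exp[2\lambda(u+\delta u)]$. Linearizing (\ref{eq1}) and (\ref{eq2}) gives
\begin{equation}
\delta u'''-4\lambda^2\delta u'=-\frac{\delta E}{C}\big[\cosh\alpha\;\Theta(u)+\eta\,\delta(u)\big]\,.
\end{equation}
With $2\eta\lambda=\sinh\alpha$, the retarded solution for $u>0$ is
\begin{equation}
\delta u'=-\frac{\delta E}{4C\lambda^2}\big[\cosh(2\lambda u+\alpha)-\cosh\alpha\big]\,.
\end{equation}
Its growing part is $\e^\alpha$ times the undeformed one, in agreement with (\ref{late}). The two source terms contribute $\cosh\alpha$ and $\sinh\alpha$ to this factor, exactly as ${\cal G}_0$ and ${\cal G}_1$ do.

\section{Conclusion and discussion}

We have obtained the boundary theory of the deformed AP model with conformal matter. Its equations of motion are (\ref{eq1}) and (\ref{eq2}), and they determine the bulk in the causal region of the screen. Its Euclidean action (\ref{main}) is the JT action averaged over the cut-off. This settles, for conformal matter, the questions of matter coupling and of the deformed Schwarzian raised in \cite{KOY,KOY2}.

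\medskip

The entropy matching of \cite{KOY} is now the equality case of the bound (\ref{bound}) and the static case of the formula (\ref{Su}). The evaporating solution (\ref{evap}) and the four-point function (\ref{F}) show that the deformed model remains solvable away from equilibrium.

\medskip

These results are exact in $\eta$, but they treat gravity classically or at first order in $G$. A quantization of (\ref{main}) should reproduce the amplitudes of \cite{MT,BMY} and would extend (\ref{OTOC}) to all orders. Massive matter would source at least one of the Liouville equations and requires a different method. Finally, the Legendre solution of section 3.4 is a natural starting point for locating quantum extremal surfaces and computing the Page curve of the deformed black hole.

\end{document}
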